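\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\ex}{{\rm ex}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eul}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A difference operator and the boundary\\ of the Eulerian triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Gnedin and Olshanski found all extreme nonnegative solutions of the
recursion dual to that of the Eulerian numbers. We give a short elementary
proof of their theorem. Taking differences along the rows maps solutions to
solutions, and the extreme solutions are exactly the nonnegative eigenvectors
of this operation. They are computed from two linear equations in two unknowns.
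\end{abstract}

\section{Introduction and main results}

The {\it Eulerian numbers\/} $\eul nk$, indexed by $n\ge1$ and $0\le k\le n-1$,
are generated from $\eul10=1$ by the rule
\begin{equation}\label{dim}
\eul nk=(k+1)\eul{n-1}{k}+(n-k)\eul{n-1}{k-1},
\end{equation}
in which terms outside the index range are zero. By a {\it solution\/} we shall
mean a real array $V=(V_{nk})$, with the same index range, that satisfies the
{\it dual\/} recursion
\begin{equation}\label{dual}
V_{nk}=(k+1)V_{n+1,k}+(n-k)V_{n+1,k+1}.
\end{equation}
Solutions form a vector space, which we equip with the topology of entrywise
convergence. A solution is {\it normalized\/} if $V_{10}=1$. Let $\V$ be the
convex set of nonnegative normalized solutions. Its set of extreme points
$\ex(\V)$ is the {\it boundary\/} of the Eulerian triangle.

Gnedin and Olshanski \cite{GO} determined the boundary. Their first theorem
says that one entry of the array serves as a coordinate on it.

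\begin{theorem}\label{thm1}
The map $W\mapsto\theta:=W_{20}$ is a homeomorphism of $\ex(\V)$ onto
$$
\Theta=\left\{\frac{\varkappa}{2(\varkappa+1)}:\ \varkappa=0,1,\dots\right\}
\cup\left\{\frac12\right\}\cup
\left\{\frac{\varkappa+2}{2(\varkappa+1)}:\ \varkappa=0,1,\dots\right\}.
$$
\end{theorem}

Write $W(\theta)$ for the point of the boundary with coordinate $\theta$. Their
second theorem lists its entries.

\begin{theorem}\label{thm2}
For all $n\ge1$, $0\le k\le n-1$ and $\varkappa=0,1,\dots$,
\begin{align}
W_{nk}(\theta)&=\binom{n+\varkappa-k}{n}\Big/(\varkappa+1)^n
&&\text{if }\ \theta=\frac{\varkappa+2}{2(\varkappa+1)},\label{W1}\\
W_{nk}(\theta)&=\binom{\varkappa+k+1}{n}\Big/(\varkappa+1)^n
&&\text{if }\ \theta=\frac{\varkappa}{2(\varkappa+1)},\label{W2}\\
W_{nk}(\theta)&=1/n!
&&\text{if }\ \theta=\frac12.\label{W3}
\end{align}
\end{theorem}

As noted in \cite{GO}, the three cases combine into $W(\theta)=U(2\theta-1)$,
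where
\begin{equation}\label{U}
U_{nk}(t):=\frac1{n!}\prod_{i=-k}^{n-1-k}(1+it).
\end{equation}
When $\theta$ runs over $\Theta$, the variable $t=2\theta-1$ runs over
$$
\Theta'=\{0,\ \pm1,\ \pm\tfrac12,\ \pm\tfrac13,\ \dots\}.
$$
The remaining elements of $\V$ are obtained by mixing.

\begin{corollary}\label{mix}
For every $V\in\V$ there is exactly one probability distribution $p$ on
$\Theta$ such that $V=\sum_{\theta\in\Theta}p(\theta)W(\theta)$.
\end{corollary}

The proof in \cite{GO} goes through the Martin boundary. Solutions are
interpreted as random permutations, the arrays \eqref{W1} and \eqref{W2} are
constructed by bucket sorting, other limits are excluded by a coupling of Markov
chains, and extremality is deduced from laws of large numbers. Gnedin \cite{G}
developed the coupling approach for triangles with arbitrary positive weights.
The point $\theta=\frac12$ has also been studied in ergodic theory, where it
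appears as the symmetric measure of the Euler adic transformation. Bailey,
Keane, Petersen and Salama \cite{BKPS} proved its ergodicity by a
supermartingale argument. Frick and Petersen \cite{FP} showed that no other
ergodic measure has full support, by an asymptotic count of permutations.
Petersen and Varchenko \cite{PV} reproved this using monotonicity of ratios of
path counts and a bijection between sets of paths.

The purpose of this note is to prove Theorems \ref{thm1} and \ref{thm2} directly
from \eqref{dual}. The proof treats all values of $\theta$ at once. It involves
no probability, path counting or asymptotics, and the only general tool it needs
is compactness. In Section \ref{T} we introduce a difference operator on
solutions, and in Section \ref{E} we find its eigenvectors. Section \ref{P}
completes the proofs. The last section, on which nothing else depends, recovers
the Martin boundary and comments on the origin of the operator.

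The underlying principle is classical: an extreme harmonic function must be an
eigenfunction of a suitably dominated operator preserving harmonicity. It was
used for random walks on abelian groups by Choquet and Deny \cite{CD} and by
Doob, Snell and Williamson \cite{DSW}. It is also the mechanism of the
Kerov--Vershik ring theorem (see \cite{Kerov}), which Gnedin and Olshanski
applied to the graph of zigzag diagrams \cite{GOz}. Our proof of extremality is
a variant of the zero-variance argument familiar from that theory. The
contribution of this note is the observation that the Eulerian triangle carries
such an operator, and that this one operator settles the whole problem.

\section{The difference operator}\label{T}

For an array $V$, define an array $TV$ with the same index range by
$$
(TV)_{nk}=V_{n+1,k}-V_{n+1,k+1}.
$$
Inequalities and absolute values of arrays are understood entrywise.

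\begin{lemma}\label{key}
If $V$ is a solution, then so is $TV$. If moreover $V\ge0$, then $|TV|\le V$.
\end{lemma}

\begin{proof}
Write \eqref{dual} at $(n+1,k)$ and at $(n+1,k+1)$:
\begin{align*}
V_{n+1,k}&=(k+1)V_{n+2,k}+(n+1-k)V_{n+2,k+1},\\
V_{n+1,k+1}&=(k+2)V_{n+2,k+1}+(n-k)V_{n+2,k+2}.
\end{align*}
Since $(n+1-k)-(k+2)=(n-k)-(k+1)$, subtraction gives
$$
(TV)_{nk}=(k+1)(TV)_{n+1,k}+(n-k)(TV)_{n+1,k+1}.
$$
Both coefficients in \eqref{dual} are at least $1$, so for $V\ge0$ we have
\begin{equation}\label{bound}
|(TV)_{nk}|\le V_{n+1,k}+V_{n+1,k+1}\le V_{nk}.
\end{equation}
\end{proof}

The second inequality in \eqref{bound} also shows, by induction on $n$, that all
entries of a nonnegative solution lie in $[0,V_{10}]$. Thus $\V$ is a closed
subset of a product of unit intervals, and is compact.

\section{Eigenvectors}\label{E}

\begin{lemma}\label{eigen}
For each real $t$, the array $U(t)$ defined by \eqref{U} is the unique
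normalized solution of \eqref{dual} satisfying $TV=tV$.
\end{lemma}

\begin{proof}
The conditions on $V$ are $V_{10}=1$ and, for every $(n,k)$,
$$
(k+1)V_{n+1,k}+(n-k)V_{n+1,k+1}=V_{nk},\qquad
V_{n+1,k}-V_{n+1,k+1}=tV_{nk}.
$$
This pair of equations is equivalent to
$$
V_{n+1,k}=\frac{1+(n-k)t}{n+1}\,V_{nk},\qquad
V_{n+1,k+1}=\frac{1-(k+1)t}{n+1}\,V_{nk}.
$$
Hence each row determines the next, which gives uniqueness. The array $U(t)$
has $U_{10}(t)=1$ and satisfies both relations: the first appends the factor
with $i=n-k$ to the product in \eqref{U}, and the second appends the factor with
$i=-k-1$.
\end{proof}

\begin{lemma}\label{positive}
The array $U(t)$ is nonnegative if and only if $t\in\Theta'$. For
$\theta\in\Theta$, the entries of $U(2\theta-1)$ are the right-hand sides of
\eqref{W1}--\eqref{W3}.
\end{lemma}

\begin{proof}
We have $U_{nk}(0)=1/n!$, which is \eqref{W3}. For $t=1/(\varkappa+1)$ with
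$\varkappa=0,1,\dots$,
$$
U_{nk}(t)=\frac1{n!\,(\varkappa+1)^n}\prod_{i=-k}^{n-1-k}(\varkappa+1+i)
=\binom{n+\varkappa-k}{n}\Big/(\varkappa+1)^n\ge0,
$$
which is \eqref{W1}. For any other $t>0$, take $k=\lceil 1/t\rceil$, so that
$(k-1)t<1<kt$. Then
$$
U_{k+1,k}(t)=\frac{(1-t)(1-2t)\cdots(1-kt)}{(k+1)!}<0,
$$
because the last factor is negative and the others are positive. The case $t<0$,
including \eqref{W2}, follows from the symmetry $U_{nk}(-t)=U_{n,n-1-k}(t)$.
\end{proof}

\section{Proofs of the main results}\label{P}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We show that
\begin{equation}\label{ex}
\ex(\V)=\{U(t):\ t\in\Theta'\}.
\end{equation}

Let $V\in\ex(\V)$, and put $t=(TV)_{10}$ and $R=TV-tV$. Then $R_{10}=0$. By Lemma
\ref{key}, $R$ is a solution, $|t|\le1$, and $|R|\le2V$. Therefore
$V+\frac12R$ and $V-\frac12R$ both belong to $\V$. Their midpoint $V$ is extreme,
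so $R=0$. Now Lemmas \ref{eigen} and \ref{positive} give $V=U(t)$ with
$t\in\Theta'$.

Conversely, fix $t\in\Theta'$, so that $U(t)\in\V$. The continuous linear
functional
$$
f(V)=\big((T-t)^2V\big)_{10}
$$
satisfies $f(U(s))=(s-t)^2$ for all $s$. Since $\V$ is compact and convex, $f$
attains its minimum over $\V$ at an extreme point.\footnote{For completeness,
here is the standard argument. Let $f_1=f$, and let $f_2,f_3,\dots$ list the
coordinates $V\mapsto V_{nk}$. Put $F_0=\V$, and let $F_j$ be the set where
$f_j$ attains its minimum over $F_{j-1}$. These nested nonempty compact sets have
a common point $V$. If $V$ is the midpoint of $V',V''\in\V$, then $V',V''\in F_j$
for all $j$ by induction, so $V'$ and $V''$ have the same coordinates. Thus $V$
is extreme.} By the preceding paragraph, that point is $U(s)$ for some $s$.
Then $(s-t)^2\le f(U(t))=0$, so $s=t$ and $U(t)$ is extreme. This proves
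\eqref{ex}.

Finally, $U_{20}(t)=(1+t)/2$ and all entries of $U(t)$ are polynomials in $t$.
Hence $W\mapsto W_{20}$ and $\theta\mapsto U(2\theta-1)$ are mutually inverse
continuous maps between $\ex(\V)$ and $\Theta$. This is Theorem \ref{thm1}, and
Lemma \ref{positive} yields the formulas of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mix}]
The probability distributions on the countable compact set $\Theta$ form a
weakly compact convex set, on which $p\mapsto\sum p(\theta)W(\theta)$ is
continuous and affine. The image is a compact convex subset of $\V$ containing
$\ex(\V)$. It equals $\V$ by the Krein--Milman theorem, which states that a
compact convex set in a Hausdorff locally convex space is the closed convex hull
of its extreme points. If $V=\sum p(\theta)W(\theta)$, then
$$
(T^jV)_{10}=\sum_{\theta\in\Theta}p(\theta)\,(2\theta-1)^j\qquad(j=0,1,\dots).
$$
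So $V$ determines the integral of every polynomial against $p$, and hence, by the
Weierstrass approximation theorem, $p$ itself.
\end{proof}

\section{Concluding remarks}

\subsection{The Martin boundary}

In the course of their proof, Gnedin and Olshanski also found all limits of
truncated solutions. We did not need these limits, but the operator $T$ gives
them as well.

For $0\le\varkappa\le N-1$, let $V^{N\varkappa}$ be the array with rows
$1,\dots,N$ that satisfies \eqref{dual} for $n<N$ and has last row
$V^{N\varkappa}_{Nk}=\delta_{\varkappa k}/\eul N\varkappa$. By \eqref{dim}, every
solution, truncated or not, obeys
\begin{equation}\label{sum}
\sum_{k=0}^{n-1}\eul nk V_{nk}=V_{10}.
\end{equation}
Thus $V^{N\varkappa}$ is normalized and has entries in $[0,1]$, and every limit
point of such arrays as $N\to\infty$ lies in $\V$. These limit points form the
{\it Martin boundary}.

\begin{proposition}\label{martin}
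Let $N\to\infty$. If $\varkappa$ is fixed, then
$$
V^{N\varkappa}\to U\Big(\frac1{\varkappa+1}\Big),\qquad
V^{N,N-1-\varkappa}\to U\Big(-\frac1{\varkappa+1}\Big).
$$
If $\varkappa\to\infty$ and $N-\varkappa\to\infty$, then $V^{N\varkappa}\to U(0)$.
Consequently the Martin boundary is $\ex(\V)$.
\end{proposition}

\begin{proof}
By compactness it suffices to identify the limit points. Write
$V=V^{N\varkappa}$ and $d=\eul N\varkappa$. The computation in Lemma \ref{key}
shows that $TV$ is a truncated solution with rows $1,\dots,N-1$. In row $N-1$,
the arrays $V$ and $TV$ vanish except at $k=\varkappa$ and $k=\varkappa-1$. At
these positions, when they are in range,
\begin{align*}
V_{N-1,\varkappa}&=(\varkappa+1)/d,&(TV)_{N-1,\varkappa}&=1/d,\\
V_{N-1,\varkappa-1}&=(N-\varkappa)/d,&(TV)_{N-1,\varkappa-1}&=-1/d.
\end{align*}
Hence the inequalities
$$
-\frac{V}{N-\varkappa}\le TV\le\frac{V}{\varkappa+1}
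$$
hold in row $N-1$, and by \eqref{dual} in all earlier rows. If
$\varkappa\to\infty$ and $N-\varkappa\to\infty$, every limit point is therefore
annihilated by $T$, and equals $U(0)$ by Lemma \ref{eigen}.

Now fix $\varkappa$ and consider the nonnegative truncated solution
$R=V-(\varkappa+1)TV$. If $\varkappa=0$, then $R=0$. Otherwise the only nonzero
entry of its last row is $R_{N-1,\varkappa-1}=(N+1)/d$. Recursion \eqref{dim}
gives $d\ge(\varkappa+1)^{N-1-\varkappa}$, while \eqref{sum} applied to
$U(1/\varkappa)$ gives $\eul{N-1}{\varkappa-1}\le\varkappa^{N-1}$. Thus
$$
0\le R_{nk}\le R_{10}=\frac{N+1}{d}\eul{N-1}{\varkappa-1}
\le\frac{(N+1)\,\varkappa^{N-1}}{(\varkappa+1)^{N-1-\varkappa}}\to0,
$$
and every limit point equals $U(1/(\varkappa+1))$ by Lemma \ref{eigen}. The
symmetry $k\mapsto n-1-k$ handles $V^{N,N-1-\varkappa}$. Every sequence of pairs
$(N,\varkappa)$ with $N\to\infty$ has a subsequence in one of these three
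regimes, so the last assertion follows from \eqref{ex}.
\end{proof}

The case of the limit $U(0)$ is also the path-count limit theorem of \cite{PV}.

\subsection{Where the operator comes from}

For the Pascal triangle, whose dual recursion is $V_{nk}=V_{n+1,k}+V_{n+1,k+1}$,
each of the two shifts $V_{nk}\mapsto V_{n+1,k}$ and
$V_{nk}\mapsto V_{n+1,k+1}$ preserves solutions. This is the basis of a
well-known proof of de Finetti's theorem. For the Eulerian triangle neither
shift preserves solutions, but their difference does.

There is an algebraic reason. The identity
$$
t\,U_{nk}(t)=U_{n+1,k}(t)-U_{n+1,k+1}(t),
$$
a rescaled form of Pascal's rule, shows that $T$ corresponds to multiplication by
$t$ in the ring spanned by the polynomials $U_{nk}$. After the substitution
$t=1/(\varkappa+1)$ and rescaling, these are the order polynomials of labeled
chains with $n$ elements and $k$ descents \cite{Stanley}, which describe the
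shuffle algebra of the descent number \cite{GZ}. From this viewpoint, the first
half of the proof of \eqref{ex} is the argument of the ring theorem, carried out
for a single generator. Lemma \ref{key} makes it unnecessary to construct the
ring.

\begin{thebibliography}{99}

\bibitem{BKPS} S. Bailey, M. Keane, K. Petersen and I. Salama, Ergodicity of the
adic transformation on the Euler graph, {\it Math. Proc. Cambridge Philos. Soc.}
{\bf 141} (2006), 231--238; arXiv:math/0603542.

\bibitem{CD} G. Choquet and J. Deny, Sur l'\'equation de convolution
$\mu=\mu*\sigma$, {\it C. R. Acad. Sci. Paris} {\bf 250} (1960), 799--801.

\bibitem{DSW} J. L. Doob, J. L. Snell and R. E. Williamson, Application of
boundary theory to sums of independent random variables, in {\it Contributions to
Probability and Statistics}, Stanford Univ. Press, 1960, 182--197.

\bibitem{FP} S. B. Frick and K. Petersen, Random permutations and unique fully
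supported ergodicity for the Euler adic transformation, {\it Ann. Inst. Henri
Poincar\'e Probab. Stat.} {\bf 44} (2008), 876--885; arXiv:0708.1232.

\bibitem{GZ} I. M. Gessel and Y. Zhuang, Shuffle-compatible permutation
statistics, {\it Adv. Math.} {\bf 332} (2018), 85--141; arXiv:1706.00750.

\bibitem{G} A. Gnedin, Boundaries from inhomogeneous Bernoulli trials, in {\it
Random Walks, Boundaries and Spectra}, Progr. Probab. {\bf 64}, Birkh\"auser,
2011; arXiv:0909.4933.

\bibitem{GO} A. Gnedin and G. Olshanski, The boundary of the Eulerian number
triangle, {\it Moscow Math. J.} {\bf 6} (2006), 461--475; arXiv:math/0602610.

\bibitem{GOz} A. Gnedin and G. Olshanski, Coherent permutations with descent
statistic and the boundary problem for the graph of zigzag diagrams, {\it Int.
Math. Res. Not.} (2006), Art. ID 51968.

\bibitem{Kerov} S. V. Kerov, {\it Asymptotic Representation Theory of the
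Symmetric Group and its Applications in Analysis}, Transl. Math. Monogr.
{\bf 219}, Amer. Math. Soc., 2003.

\bibitem{PV} K. Petersen and A. Varchenko, The Euler adic dynamical system and
path counts in the Euler graph, {\it Tokyo J. Math.} {\bf 33} (2010), 327--340;
arXiv:0811.1733.

\bibitem{Stanley} R. P. Stanley, {\it Ordered Structures and Partitions}, Mem.
Amer. Math. Soc. {\bf 119}, 1972.

\end{thebibliography}

\end{document}
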